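\documentclass[reqno]{amsart}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\allowdisplaybreaks[2]

\title{The growth of the uniform approximation constants of Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\Lambda_p(m)\) be the best norm bound for operators of uniformly
bounded rank that fix the \(m\)-dimensional subspaces of \(S_p\).
For \(p=1\) and \(p=\infty\) we prove that \(\Lambda_p(m)=m^{1/2-o(1)}\),
which is the largest exponent possible in any Banach space, and that
the \(o(1)\) cannot be omitted. For every \(p\ne2\) the growth is
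polynomial, with an exponent between \(\frac13|\frac12-\frac1p|\) and
\(|\frac12-\frac1p|\).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For \(1\le p<\infty\), \(S_p\) is the Schatten class over complex
\(\ell_2\), and \(S_\infty\) is the space of compact operators. We write
\(p'\) for the conjugate exponent and \(\alpha_p=|1/2-1/p|\).
Given a Banach space \(X\) and \(m\ge1\), let \(\Lambda_X(m)\) be the
infimum of those \(K\) for which there is an integer \(r\) such that
each subspace \(E\subset X\) of dimension at most \(m\) admits an
operator \(T\) on \(X\) with
\begin{equation}\label{eq:uap}
 T|_E=I_E,\qquad \|T\|\le K,\qquad \rank T\le r .
\end{equation}
The dependence of \(r\) on \(m\) is unrestricted. Thus \(X\) has the
\emph{uniform approximation property} (UAP) precisely when
\(\Lambda_X\) is bounded. We abbreviate \(\Lambda_{S_p}\) to \(\Lambda_p\).

In 1975 Pe{\l}czy\'nski and Rosenthal established the UAP for
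commutative \(L^p\)-spaces \cite{pr}. Szankowski's work of 1981 on
\(B(\ell_2)\) \cite{sz81} shows that \(\Lambda_\infty\) is unbounded,
and in 1984 he reached the same conclusion for \(p>80\) \cite{sz84}.
In 2026 Huang and Xu \cite[Thm.~1]{hx} proved that \(\Lambda_p\) is
unbounded for every \(p\ne2\), answering a question of Pisier and Xu
\cite[p.~1479]{px}. With the parameters chosen in
\cite[Secs.~2.2 and 2.5]{hx}, their argument gives
\[
 \Lambda_p(m)\ge\exp\bigl(c_p\sqrt{\log m}\bigr).
\]
We know of no stronger lower bound in the literature.

Upper bounds come from projections onto \(E\). The theorem of Kadec and
Snobar \cite{ks}, and its refinement by type and cotype \cite{krt}, give
\begin{equation}\label{eq:projections}
 \Lambda_X(m)\le\sqrt m\quad\text{for every }X,\qquad
 \Lambda_p(m)\le C_p\,m^{\alpha_p}.
\end{equation}
One would like to know how much is gained by allowing an arbitrarily
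large rank. For completely bounded maps, obstructions of order
\(\sqrt m\) occur in Pisier's work on exactness \cite{pisier95}, and
others come from higher-rank groups \cite{lds}; see \cite{ll} for recent
sharp results on Schur multipliers. Those arguments depend on complete
boundedness, which is not assumed in \eqref{eq:uap}. We show that, on
the scale of powers of \(m\), nothing is gained for the compact
operators or the trace class.

\begin{theorem}\label{thm:main}
Put \(\kappa_p=\liminf_{m\to\infty}\log\Lambda_p(m)/\log m\).
\begin{enumerate}
\item[(i)] There is an absolute constant \(C\) such that, for
\(p\in\{1,\infty\}\) and all large \(m\),
\[
 \sqrt m\,\exp\bigl(-C(\log m)^{2/3}\log\log m\bigr)
 \le\Lambda_p(m)\le \frac{C\sqrt m}{\log m}.
\]
In particular \(\kappa_1=\kappa_\infty=1/2\).
\item[(ii)] For \(1\le p\le\infty\), we have
\(\alpha_p/3\le\kappa_p\le\alpha_p\).
\item[(iii)] As \(p\to1\) or \(p\to\infty\), \(\kappa_p\) tends to \(1/2\).
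\end{enumerate}
\end{theorem}

Part (i) gives the optimal exponent and also shows that the stronger
assertion \(\Lambda_\infty(m)\asymp\sqrt m\) is false. For
\(1<p<\infty\), \(p\ne2\), we determine \(\kappa_p\) only within a factor
of three. We have not been able to decide whether \(\kappa_p=\alpha_p\)
in that range.

The lower bounds are proved in Section~\ref{sec:main-proof}. Testing
\(T\) against a telescoping family of traces is the method of Enflo
\cite{enflo} and Davie \cite{davie}. Two-sided multiplication and sign
averaging come from \cite{sz81}, and the tower of subfields in
Proposition~\ref{prop:quadratic} is taken from \cite[Sec.~2.2]{hx}.
Proposition~\ref{prop:base} is a polynomial version of the main estimate
of \cite{hx}. The main new steps follow it. In Section~\ref{sec:cosets}
we obtain an error \(O(n^{-\alpha_p})\) from only \(2n\) cosets of abelian
groups. In Section~\ref{sec:erasure}, for large \(p\), a signed
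combination lowers the number of groups to an arbitrarily small power
of \(n\). That step adapts the polynomial colour reduction of Linial
\cite{linial} and is in the spirit of approximate inclusion--exclusion
\cite{ln}. Each group is then sampled by Maurey's empirical method
\cite{maurey}. Section~\ref{sec:applications} gives three consequences.
The upper bound in (i) is proved separately in Section~\ref{sec:upper}.

\section{Proof of Theorem~\ref*{thm:main}: the lower bounds}\label{sec:main-proof}

\subsection{A trace criterion on finite matrices}

From now on \(\tau\) is the normalized trace on a matrix algebra, and
\(X_{p,D}\) is \(M_D\) with the norm \(\|z\|_p=\tau(|z|^p)^{1/p}\).
This space is isometric to a \(1\)-complemented corner of \(S_p\).
Hence a pair \(K,r\) that works in \eqref{eq:uap} for \(S_p\) works for
all \(X_{p,D}\). Expectations are taken over independent, uniformly
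distributed variables.

Fix \(2<p\le\infty\) and write \(\alpha=\alpha_p\). For \(a,b\in M_D\),
define operators on \(X_{p,D}\) by
\[
 (a\odot b)(z)=\tau(a^*z)\,b,\qquad [a]=a\odot a .
\]
Let \(\tr\) be the ordinary trace of an operator on \(X_{p,D}\), and put
\[
 \nu(V)=\inf\Bigl\{\sum_i\|a_i\|_{p'}\|b_i\|_p:V=\sum_ia_i\odot b_i\Bigr\},
 \qquad
 \nu_\delta(V)=\min_{\|W\|\le\delta}\nu(V-W).
\]
We have \([a]\otimes[b]=[a\otimes b]\), and \(\tr[u]=\nu([u])=1\) for a
unitary \(u\). Moreover,
\begin{gather}
 |\tr(TV)|\le\|T\|\,\nu(V),\qquad
 |\tr(TW)|\le\rank(T)\,\|T\|\,\|W\|,\label{eq:trace}\\
 \nu(V\otimes V')\le\nu(V)\,\nu(V'),\qquad
 \|W\otimes V\|\le\|W\|\,\nu(V).\label{eq:tensor}
\end{gather}
The second inequality in \eqref{eq:trace} follows by counting nonzero
eigenvalues. For the second in \eqref{eq:tensor}, factor
\(W\otimes(a\odot b)\) as the partial trace against \(a^*\), which has
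norm \(\|a\|_{p'}\), followed by \(W\) and by \(z\mapsto z\otimes b\).

\begin{proposition}\label{prop:criterion}
Fix \(\varepsilon,C>0\) and integers \(k,m\ge1\). Suppose that for every
\(\delta>0\) there are \(D\), an operator \(\zeta\) on \(X_{p,D}\) and an
operator \(\beta\) on \(X_{p,D^k}\) with
\[
 \tr\zeta=1,\quad \nu(\zeta)\le C,\quad \nu_\delta(\zeta)\le\varepsilon,
 \quad \rank\beta\le m,\quad \nu(\beta-\zeta^{\otimes k})\le\varepsilon^k .
\]
Then \(\Lambda_p(m)\) and \(\Lambda_{p'}(m)\) are at least
\(\varepsilon^{-k}/3\).
\end{proposition}

\begin{proof}
Write \(\zeta=V+W\) with \(\nu(V)\le\varepsilon\) and \(\|W\|\le\delta\).
By \eqref{eq:tensor}, \(\nu(V^{\otimes k})\le\varepsilon^k\), and
\[
 W'=\zeta^{\otimes k}-V^{\otimes k}
   =\sum_{i=1}^kV^{\otimes(i-1)}\otimes W\otimes\zeta^{\otimes(k-i)}
\]
has norm at most \(k\delta(C+\varepsilon)^{k-1}\). Let \(K,r\) be
admissible for \(S_p\) in dimension \(m\), so that \(K\ge1\). Choose \(T\)
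as in \eqref{eq:uap} for the range of \(\beta\). Then \(T\beta=\beta\),
and \eqref{eq:trace} gives
\begin{equation}\label{eq:test}
 1-\varepsilon^k\le|\tr\beta|=|\tr(T\beta)|
 \le\|T\|\bigl(2\varepsilon^k+r\|W'\|\bigr).
\end{equation}
Letting \(\delta\to0\), we obtain \(1\le3K\varepsilon^k\). The adjoint
\(a\odot b\mapsto b\odot a\) carries operators on \(X_{p,D}\) to operators
on \(X_{p',D}\). It preserves ranks, tensor products, operator norms and
nuclear norms, and it conjugates traces. The same proof therefore
applies to \(p'\).
\end{proof}

\subsection{Abelian families and quadratic maps}

All groups below are finite vector spaces over \(\F_2\), and all
representations are unitary. For a real function \(c\) on a group \(G\),
put \(\widehat c(\chi)=\sum_gc(g)\chi(g)\). If \(\pi\) is any
representation of \(G\) in \(M_D\) and \(w,w'\in M_D\) are unitaries, then
\begin{equation}\label{eq:abelian}
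 \nu\Bigl(\sum_{g\in G}c(g)\,[w\pi(g)w']\Bigr)
 \le\|\widehat c\,\|_{\ell_p(\widehat G)} .
\end{equation}
By unitary invariance we may take \(w=w'=1\). Write
\(\pi(g)=\sum_\chi\chi(g)P_\chi\) with mutually orthogonal projections
\(P_\chi\). The operator in \eqref{eq:abelian} equals
\(\sum_\chi P_\chi\odot b_\chi\), where
\(b_\chi=\sum_{\chi'}\widehat c(\chi\chi')P_{\chi'}\). For \(p<\infty\),
\[
 \sum_\chi\|P_\chi\|_{p'}^{p'}=1,\qquad
 \sum_\chi\|b_\chi\|_p^p
 =\sum_{\chi'}\tau(P_{\chi'})\sum_\chi|\widehat c(\chi\chi')|^p
 =\|\widehat c\,\|_{\ell_p}^p ,
\]
and H\"older's inequality gives \eqref{eq:abelian}. For \(p=\infty\), use
\(\|b_\chi\|_\infty\le\|\widehat c\,\|_{\ell_\infty}\).

\begin{proposition}\label{prop:quadratic}
For each \(t\ge1\) there is \(C_t\) with the following property. Let
\(F\) be the field with \(q=2^a\) elements, where \(2^t\mid a\), and let
\(H\) be a group with \(|H|\le q\). There is a map \(R\colon F^2\to H^t\),
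independent of \(p\), such that
\[
 \nu\bigl(\E_{v}[w\pi(v,R(v))w']-\E_{v,\xi}[w\pi(v,\xi)w']\bigr)
 \le C_t\,|H|^{1/p}q^{-\alpha}
\]
for every representation \(\pi\) of \(F^2\times H^t\) and all unitaries
\(w,w'\).
\end{proposition}

\begin{proof}
For \(0\le j\le t\), let \(\mathbb K_j\subset F\) be the subfield of order
\(2^{2^j}\). For \(j\ge1\), choose
\(\lambda_j\in\mathbb K_j\setminus\mathbb K_{j-1}\) and put
\(d_j=|\mathbb K_{j-1}|\). Fix an additive surjection
\(\phi\colon F\to H\), and define \(R=(R_1,\ldots,R_t)\) by
\(R_j(x,y)=\phi(x^{d_j}y+xy^{d_j})\). On the line of slope \(\lambda_j\)
through \(v_0\in F^2\),
\[
 R_i\bigl(v_0+(z,\lambda_jz)\bigr)
 =R_i(v_0)+L_i(z)+\phi\bigl((\lambda_j+\lambda_j^{d_i})z^{d_i+1}\bigr),
\]
where \(L_i\) is additive. The coefficient \(\lambda_j+\lambda_j^{d_i}\)
vanishes for \(i>j\). For \(i=j\) it is a nonzero element \(c_j\).

Let \(\mu_j\) be the law of
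\((v,\xi_1,\ldots,\xi_j,R_{j+1}(v),\ldots,R_t(v))\). The two averages in
the statement correspond to \(\mu_0\) and \(\mu_t\). To compare
\(\mu_{j-1}\) with \(\mu_j\), condition on \(\xi_1,\ldots,\xi_{j-1}\) and
on the line of slope \(\lambda_j\) through \(v\). Both conditional laws
are images of measures on \(F\times H\) under one affine map,
\[
 (z,\eta)\longmapsto g_0+\bigl((z,\lambda_jz),0,\ldots,0,
   \eta+L_j(z),L_{j+1}(z),\ldots,L_t(z)\bigr).
\]
For \(\mu_j\) the measure is uniform. For \(\mu_{j-1}\) it is the law of
\((z,\phi(c_jz^{d_j+1}))\). Let \(c\) be the difference of these two
measures, and put \(d=d_j\) and
\(\psi(z)=(-1)^{\operatorname{Tr}_{F/\F_2}z}\). The transform
\(\widehat c\) vanishes at characters trivial on \(H\). Up to sign, its
other values have the form \(S=\E_z\psi(b'z+bz^{d+1})\) with \(b\ne0\).
The usual estimate for these sums \cite{gold} is
\[
 |S|^2\le\E_u\bigl|\E_z\psi\bigl(b(z^du+zu^d)\bigr)\bigr|
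 =\E_u\bigl|\E_z\psi\bigl(z^d(bu+b^du^{d^2})\bigr)\bigr|\le d^2/q ,
\]
because \(bu+b^du^{d^2}\) has at most \(d^2\) zeros. Absorb \(\pi(g_0)\)
into \(w\) and apply \eqref{eq:abelian} on \(F\times H\). The \(j\)th step
has nuclear norm at most \((q|H|)^{1/p}d_jq^{-1/2}\). Thus
\(C_t=\sum_jd_j\) works.
\end{proof}

\subsection{Finite unitary matrices and two-sided averages}

\begin{proposition}\label{prop:base}
For each \(2<p_0<\infty\) there is \(C\) such that, for every
\(0<\varepsilon<1/2\), some group \(G\ne0\) with \(|G|\le\varepsilon^{-C}\)
has the following property. For arbitrarily large \(D\) there are a
unitary \(x\in M_D\) and a representation \(\pi\) of \(G\) in \(M_D\), with
\(\tau(\pi(g))=0\) for \(g\ne0\), such that
\[
 \nu\bigl(\E_{g,g'}[\pi(g)x\pi(g')]-D^{-2}I\bigr)\le\varepsilon
 \qquad\text{for all }p\ge p_0 .
\]
\end{proposition}

\begin{proof}
Put \(\alpha_0=\alpha_{p_0}\), and fix a power of two \(t\ge16\) with
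\(16/(tp_0)\le\alpha_0/2\). For \(i\ge t\), set
\[
 q_i=2^{2^i},\qquad F_i=\F_{q_i},\qquad V_i=F_i^2\times F_i^2,\qquad
 G_i=V_i\times V_i .
\]
Since \(|G_{i+1}|=q_i^{16}\), we may write \(G_{i+1}=H_i^t\) with
\(|H_i|=q_i^{16/t}\le q_i\). Let \(R^{(i)}\colon F_i^2\to G_{i+1}\) be the
map of Proposition~\ref{prop:quadratic}. Choose a basis of \(V_i\) over
\(\F_2\). On \(\ell_2(V_i)\), let \(X^a\) be translation by \(a\) and let
\(Z^\sigma\) be multiplication by \(b\mapsto(-1)^{\sigma\cdot b}\). The
unitaries \(X^cZ^\sigma\) are an orthonormal basis for the trace inner
product. Therefore
\begin{equation}\label{eq:pauli}
 \mathcal I_i:=|V_i|^{-2}I=\E_{c,\sigma}[X^cZ^\sigma]
 =|V_i|\,\E_{a,a'}[e_{aa'}],\qquad \nu(\mathcal I_i)\le1 .
\end{equation}

Fix \(M>t\). Let \(x_M=1\), and let \(\pi_M\) be the trivial
representation of \(G_M\) on \(\mathbb C\). For \(t\le i<M\), define by
backward induction
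\[
 \pi_i(a,c)=X^a\otimes X^c\otimes1,\qquad
 x_i=\sum_{\sigma\in V_i}e_{\sigma\sigma}\otimes Z^\sigma\otimes u_\sigma,
\]
where
\[
 u_{(v,v')}=\pi_{i+1}(R^{(i)}(v))\,x_{i+1}\,\pi_{i+1}(R^{(i)}(v')).
\]
Each \(x_i\) is unitary, and \(\tau(\pi_i(g))=0\) for \(g\ne0\) and
\(i<M\). Put \(\beta_i=\E_{g,g'}[\pi_i(g)x_i\pi_i(g')]\). We have
\[
 \pi_i(a,c)\,x_i\,\pi_i(a',c')
 =\sum_\sigma(-1)^{\sigma\cdot c'}
   e_{\sigma+a,\sigma+a'}\otimes X^{c+c'}Z^\sigma\otimes u_\sigma .
\]
The variables \(c+c'\) and \(c'\) are independent. Averaging over \(c'\)
removes the cross terms between different \(\sigma\), and
\eqref{eq:pauli} then gives
\[
 \beta_i=\mathcal I_i\otimes\E_{c,\sigma}[X^cZ^\sigma\otimes u_\sigma].
\]
For fixed \(c\) and \(v'\), apply Proposition~\ref{prop:quadratic} to the
representation \((v,\xi)\mapsto Z^{(v,0)}\otimes\pi_{i+1}(\xi)\). This
replaces \(R^{(i)}(v)\) by an independent uniform element of \(G_{i+1}\).
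Do the same with \(v'\). Since
\(|H_i|^{1/p}q_i^{-\alpha}\le q_i^{-\alpha_0/2}\), the result is
\[
 \nu(\beta_i-\mathcal I_i\otimes\mathcal I_i\otimes\beta_{i+1})
 \le2C_t\,q_i^{-\alpha_0/2}.
\]
Iterate this using \eqref{eq:tensor} and \(\beta_M=1\). With
\(D=\prod_{j=i}^{M-1}|V_j|^2\), we get
\(\nu(\beta_i-D^{-2}I)\le C'q_i^{-\alpha_0/2}\), where \(C'\) depends only
on \(p_0\). Take the least \(i\ge t\) for which this bound is at most
\(\varepsilon\), put \(G=G_i\), and let \(M\to\infty\). The bound on \(|G|\)
follows from \(|G_i|=q_i^8\) and \(q_i=q_{i-1}^2\).
\end{proof}

\subsection{Reduction to \(2n\) cosets and the bound for every exponent}
\label{sec:cosets}

Fix \(n\ge4\). Take \(G,\pi,x\) from Proposition~\ref{prop:base}, with
\(p_0=\min\{p,4\}\) and \(\varepsilon=1/n\). The group \(G\) remains fixed
as \(D\to\infty\). Represent \(\Gamma=\F_2\times G\) in \(M_2\otimes M_D\)
by \(\rho(e,g)=\operatorname{diag}(1,-1)^e\otimes\pi(g)\). For an operator
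\(\xi\) on \(M_2\otimes M_D\), put
\[
 \theta=\E_{\gamma\in\Gamma}[\rho(\gamma)],\qquad
 \Xi(\xi)=\frac1n\sum_{s=1}^n
   \theta^{\otimes(s-1)}\otimes\xi\otimes\theta^{\otimes(n-s)} .
\]
The copies of \(\theta\) hide multiplication by \(\pi(g)\), with an error
that does not depend on \(|G|\). Precisely, for \(\{i,j\}=\{1,2\}\),
\(g\in G\) and every unitary \(u\in M_D\),
\begin{equation}\label{eq:hide}
 \nu\Bigl(\Xi\bigl([e_{ij}\otimes u]-[e_{ij}\otimes\pi(g)u]\bigr)\Bigr)
 \le2n^{-\alpha}.
\end{equation}

To prove this, assume \(g\ne0\). The projections
\(P_\pm=(1\pm\pi(g))/2\) have trace \(1/2\), and
\begin{align*}
 [e_{ij}\otimes u]-[e_{ij}\otimes\pi(g)u]
 &=2\sum_\pm(e_{ij}\otimes P_\pm u)\odot(e_{ij}\otimes P_\mp u),\\
 \theta&=\E_{h\in G}\sum_{l=1}^2\sum_\pm[e_{ll}\otimes P_\pm\pi(h)].
\end{align*}
Identify \((M_2\otimes M_D)^{\otimes n}\) with
\(M_2^{\otimes n}\otimes M_D^{\otimes n}\). For \(\iota\in\{1,2\}^n\) and
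\(\omega\in\{\pm\}^n\), let \(\iota^s\) and \(\omega^s\) be obtained by
changing the \(s\)th entry, and put \(P_\omega=\bigotimes_sP_{\omega_s}\).
For \(h\in G^n\), let \(u_s\) be \(\bigotimes_{s'}\pi(h_{s'})\) with its
\(s\)th factor replaced by \(u\). The operator in \eqref{eq:hide} is
\[
 \frac2n\,\E_h\sum_{\iota,\omega}\ \sum_{s:\,\iota_s=i}a_s\odot b_s,
 \qquad
 a_s=e_{\iota,\iota^s}\otimes P_\omega u_s,\quad
 b_s=e_{\iota,\iota^s}\otimes P_{\omega^s}u_s .
\]
With independent signs \(\epsilon_s\), the innermost sum equals
\(\E_\epsilon\,a\odot b\), where \(a=\sum\epsilon_sa_s\) and
\(b=\sum\epsilon_sb_s\). The column indices \(\iota^s\) are distinct.
If the sum has \(n_\iota\le n\) terms, it follows that
\[
 aa^*=n_\iota\,e_{\iota\iota}\otimes P_\omega,\qquad
 bb^*=e_{\iota\iota}\otimes\sum_{s:\,\iota_s=i}P_{\omega^s}.
\]
Here \(e_{\iota\iota}\otimes P_\omega\) is a projection of trace
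\(4^{-n}\), and \(bb^*\) is a projection of trace \(n_\iota4^{-n}\). Hence
\(\|a\|_{p'}\|b\|_p\le4^{-n}n^{1/2+1/p}\). Summing over the \(4^n\) pairs
\((\iota,\omega)\) proves \eqref{eq:hide}.

The operation \(V^\sharp(z)=V(z^*)^*\) preserves \(\nu\) and tensor
products, fixes \(\theta\) and \(I\), and sends \([a]\) to \([a^*]\). So
\eqref{eq:hide} also holds with \(u\pi(g)\) in place of \(\pi(g)u\).

Now consider the self-adjoint unitaries
\[
 y_1=e_{12}\otimes x+e_{21}\otimes x^*,\qquad
 y_2=\sqrt{-1}\,(e_{12}\otimes x-e_{21}\otimes x^*),
\]
and define
\begin{equation}\label{eq:zeta0}
 \zeta_0=\tfrac12\,\Xi([y_1]+[y_2])
 =\Xi\bigl([e_{12}\otimes x]+[e_{21}\otimes x^*]\bigr).
\end{equation}
Then \(\tr\zeta_0=1\) and \(\nu(\zeta_0)\le1\). Put
\(B_x=\E_{g,g'}[\pi(g)x\pi(g')]\). Apply \eqref{eq:hide} on both sides of
both terms in \eqref{eq:zeta0}, and average over \(g,g'\). This shows that
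\(\zeta_0\) is within nuclear distance \(8n^{-\alpha}\) of
\(\Xi([e_{12}]\otimes B_x+[e_{21}]\otimes B_x^\sharp)\). Since
\(\nu([e_{12}])\) and \(\nu([e_{21}])\) are at most \(1/2\),
Proposition~\ref{prop:base} places the latter operator within \(1/n\) of
\(\Xi(([e_{12}]+[e_{21}])\otimes D^{-2}I)\). By \eqref{eq:tensor}, this
has operator norm at most \(D^{-2}\). Thus
\begin{equation}\label{eq:small}
 \nu_{\delta}(\zeta_0)\le9n^{-\alpha}\qquad\text{whenever }D^{-2}\le\delta .
\end{equation}

We can now prove part (ii). Let \(n\) be a power of two, put
\(t=(n-1)\log_2|\Gamma|\), and let \(k\) be a multiple of \(2^t\). By
\eqref{eq:zeta0}, \(\zeta_0^{\otimes k}\) is an average of \((2n)^k\)
operators of the form \(\E_\gamma[w\rho'(\gamma)]\). In each of them \(w\)
is unitary and \(\rho'\) is a representation of
\(\Gamma^{(n-1)k}\cong H^t\), where \(H=\F_2^k\). Extend \(\rho'\) trivially
to \(F^2\times H^t\), where \(|F|=q=n^k\).
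Proposition~\ref{prop:quadratic} replaces each of these operators by one
of rank at most \(q^2\), with nuclear error at most
\(C_t2^{k/p}n^{-\alpha k}\). For large \(k\) this is less than
\((9n^{-\alpha})^k\). Proposition~\ref{prop:criterion} and
\eqref{eq:small} now give
\[
 \min\bigl\{\Lambda_p((2n^3)^k),\Lambda_{p'}((2n^3)^k)\bigr\}
 \ge\tfrac13(n^\alpha/9)^k .
\]
Both functions are nondecreasing, so \(\kappa_p\) and \(\kappa_{p'}\) are
at least \(\log(n^\alpha/9)/\log(2n^3)\). This tends to \(\alpha/3\) as
\(n\to\infty\). Together with \eqref{eq:projections} and the equality
\(\Lambda_2=1\), this proves (ii).

\subsection{Erasure and inclusion--exclusion}\label{sec:erasure}

Fix an integer \(L\ge3\), and let \(Q\) be the least power of two with
\(Q\ge4L^{2L+2}\). Use the construction of Section~\ref{sec:cosets} with
\(n=Q^L\) and \(p_0=4\), and put \(N=n\log_2|\Gamma|\). Then
\(n\le N\le Cn\log n\) for an absolute constant \(C\). For the rest of
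Section~\ref{sec:main-proof} assume that \(N\le p\le\infty\). In
particular \(n^{1/p}\le2\) and \(|\Gamma|^{n/p}\le2\).

Label the \(n\) tensor positions by the polynomials over \(\F_Q\) of degree
less than \(L\). For distinct positions \(s,s'\), the set
\[
 \mathcal A(s,s')=\{j\in\F_Q:s(j)=s'(j)\}
\]
has fewer than \(L\) elements. For a position \(s\), an index
\(l\in\{1,2\}\) and a set \(J\subset\F_Q\), let \(\Theta_{s,l}(J)\) be the
tensor product whose factor at position \(s'\) is
\[
 \begin{cases}
 [y_l],& s'=s,\\
 [1],& s'\ne s\text{ and }J\cap\mathcal A(s,s')\ne\varnothing,\\
 \theta,&\text{otherwise}.
 \end{cases}
\]
Positions of the second kind are called \emph{erased}. We have
\(\zeta_0=\E_{s,l}\Theta_{s,l}(\varnothing)\). Choose \(j_1,\ldots,j_L\)
independently in \(\F_Q\). For \(A\subset\{1,\ldots,L\}\) write
\(j_A=\{j_i:i\in A\}\), and set
\[
 \Delta_{s,l}=\E_{j_1,\ldots,j_L}\sum_{A}(-1)^{|A|}\,\Theta_{s,l}(j_A).
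\]
We claim that
\begin{equation}\label{eq:erasure}
 \nu(\Delta_{s,l})\le2n^{-1/2}.
\end{equation}

Let \(w\) have \(y_l\) at position \(s\) and \(1\) elsewhere, and let
\(\rho'\) be the product representation of \(\Gamma^{n-1}\) on the other
positions. Then \(\Theta_{s,l}(J)\) is the average of \([w\rho'(\gamma)]\)
over the subgroup of those \(\gamma\) that vanish at the erased positions.
Fix a character \(\chi=(\chi_{s'})_{s'\ne s}\) of \(\Gamma^{n-1}\). Call
\(J\) a \emph{transversal} if it meets \(\mathcal A(s,s')\) whenever
\(\chi_{s'}\ne1\). The average of \(\chi\) over the subgroup is \(1\) if
\(J\) is a transversal and \(0\) otherwise. Denote this number by \(f(J)\).
The operator \(\Delta_{s,l}\) is thus of the form in \eqref{eq:abelian},
with
\[
 \widehat c(\chi)=\E_{j_1,\ldots,j_L}\sum_A(-1)^{|A|}f(j_A).
\]

There are at most \(L^L\) inclusion-minimal transversals with at most
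\(L\) elements. Indeed, order the sets that must be met. Each such
transversal is obtained from \(\varnothing\) by repeatedly adding an
element of the first set not yet met. There are at most \(L\) steps, with
fewer than \(L\) choices at each. The union \(U\) of these minimal
transversals therefore has at most \(L^{L+1}\) elements.

Suppose that \(j_i\notin U\). If \(j_A\) is a transversal, it contains a
minimal one, which lies in \(U\) and so avoids \(j_i\). Hence
\(f(j_A)=f(j_{A\setminus\{i\}})\) for every \(A\), and the alternating sum
is zero. The sum can thus be nonzero only when all of
\(j_1,\ldots,j_L\) lie in \(U\). It follows that
\[
 |\widehat c(\chi)|\le2^L(L^{L+1}/Q)^L\le Q^{-L/2}=n^{-1/2}.
\]
Since \(|\Gamma|^{n/p}\le2\), \eqref{eq:abelian} proves
\eqref{eq:erasure}.

Define
\[
 \zeta=\zeta_0-\E_{s,l}\Delta_{s,l}
 =\E_{s,l}\,\E_{j_1,\ldots,j_L}
   \sum_{A\ne\varnothing}(-1)^{|A|+1}\,\Theta_{s,l}(j_A).
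\]
By \eqref{eq:small}, \eqref{eq:erasure} and \(n^{1/p}\le2\),
\begin{equation}\label{eq:zeta}
 \tr\zeta=1,\qquad \nu(\zeta)\le2^L,\qquad
 \nu_\delta(\zeta)\le20n^{-1/2}\quad\text{whenever }D^{-2}\le\delta .
\end{equation}

The advantage of \(\zeta\) is that its terms lie in few abelian groups.
For \((j,v,l)\in\F_Q^2\times\{1,2\}\), form the product group with a factor
\(\F_2\) at each position \(s'\) such that \(s'(j)=v\), and a factor
\(\Gamma\) at every other position. Represent the factors \(\F_2\) by
\(e\mapsto y_l^e\) and the factors \(\Gamma\) by \(\rho\). Suppose that
\(j\in J\) and \(v=s(j)\). Every position \(s'\) with \(s'(j)=v\) is then
either \(s\) or erased. So \(\Theta_{s,l}(J)\) is an average of operators
\([u]\) with \(u\) in the image of this representation. Every set \(j_A\)
occurring in \(\zeta\) is nonempty. Enumerating these representations as
\((\Gamma_i,\rho_i)\), we obtain real functions \(c_i\) with
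\begin{equation}\label{eq:few}
 \zeta=\sum_{i=1}^{2Q^2}\sum_{g\in\Gamma_i}c_i(g)[\rho_i(g)],\qquad
 |\Gamma_i|\le2^N,\qquad \sum_i\|c_i\|_{\ell_1}\le2^L .
\end{equation}

\subsection{Sampling and the endpoint exponents}\label{sec:sampling}

Let \(c\ne0\) be a real function on a group \(G'\). Draw
\(g_1,\ldots,g_M\) independently from \(|c|/\|c\|_{\ell_1}\), and put
\(c'=M^{-1}\|c\|_{\ell_1}\sum_i\operatorname{sgn}(c(g_i))\mathbf 1_{\{g_i\}}\).
Hoeffding's inequality and a union bound over the characters show that,
with probability at least \(1/2\),
\[
 \|\widehat c-\widehat{c'}\|_{\ell_\infty}
 \le\|c\|_{\ell_1}\sqrt{2\log(4|G'|)/M}.
\]

Fix \(k\ge1\). By \eqref{eq:few}, \(\zeta^{\otimes k}\) is a sum of the
same type over \((2Q^2)^k\) groups of order at most \(2^{Nk}\), and its
coefficients have total mass at most \(2^{Lk}\). In each group choose a
sample as above, with \(M=N4^{(L+2)k}n^k\). Call the resulting operator
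\(\beta\). We have \(2\log(4\cdot2^{Nk})\le4^kN\) and \(2^{Nk/p}\le2^k\), so
\eqref{eq:abelian} gives
\[
 \nu(\beta-\zeta^{\otimes k})\le2^k\,2^{Lk}\sqrt{4^kN/M}=n^{-k/2}.
\]
Since \(2\cdot4^{L+2}\le Q\), the operator \(\beta\) has the form
\begin{equation}\label{eq:beta}
 \beta=\sum_{i=1}^{m'}t_i[u_i],\qquad
 m'\le(2Q^2)^kM\le NQ^{(L+3)k},\qquad \sum_i|t_i|\le2^{Lk},
\end{equation}
with unitaries \(u_i\). Also \(20n^{-1/2}\le Q^{-(L-1)/2}\), because
\(Q\ge400\). By \eqref{eq:zeta}, Proposition~\ref{prop:criterion} applies
with \(\varepsilon=Q^{-(L-1)/2}\). It yields
\begin{equation}\label{eq:final}
 \min\bigl\{\Lambda_p(NQ^{(L+3)k}),\Lambda_{p'}(NQ^{(L+3)k})\bigr\}
 \ge\tfrac13\,Q^{(L-1)k/2}\qquad(k\ge1,\ p\ge N).
\end{equation}

For fixed \(L\), \eqref{eq:final} shows that \(\kappa_p\) and
\(\kappa_{p'}\) are at least \(\frac12-\frac2{L+3}\) whenever \(p\ge N\).
Since \(L\) is arbitrary and \(\kappa_p\le1/2\), this proves (iii).

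For (i), take \(p=\infty\). Given a large \(m\), put
\(L=\lfloor(\log m)^{1/3}\rfloor\). Then
\(\log(NQ^{L+3})=O(L^2\log L)\), so there is a largest \(k\ge1\) with
\(NQ^{(L+3)k}\le m\). By \eqref{eq:final}, both \(\log\Lambda_\infty(m)\)
and \(\log\Lambda_1(m)\) are at least
\[
 \Bigl(\frac12-\frac2{L+3}\Bigr)\bigl(\log m-O(L^2\log L)\bigr)-\log3
 =\frac12\log m-O\bigl((\log m)^{2/3}\log\log m\bigr).
\]
All the lower bounds in Theorem~\ref{thm:main} are now proved.

\section{Applications}\label{sec:applications}

\subsection{The norm required to approximately fix finitely many unitaries}

\begin{corollary}\label{cor:approximate}
Let \(\eta>0\). For all large \(m\) and every \(r\), there are \(D\) and
unitaries \(u_1,\ldots,u_m\in M_D\) such that every operator \(T\) on
\(X_{\infty,D}\) satisfies
\[
 \rank T\le r,\qquad \max_i\|Tu_i-u_i\|_\infty\le m^{-\eta}
 \quad\Longrightarrow\quad \|T\|\ge m^{1/2-\eta}.
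\]
\end{corollary}

\begin{proof}
Choose \(L\) and \(k\) as in the proof of (i), and use the unitaries in
\eqref{eq:beta}, with repetitions if necessary. Since \(Q^{Lk}\le m\) and
\(Q\to\infty\), we have \(2^{Lk}=m^{o(1)}\). For large \(m\) this gives
\(|\tr((I-T)\beta)|\le2^{Lk}m^{-\eta}\le1/4\) and
\(|\tr\beta|\ge1-\varepsilon^k\ge3/4\), where
\(\varepsilon=Q^{-(L-1)/2}\). Take the matrices so large that
\(r\|W'\|\le\varepsilon^k\) in \eqref{eq:test}. The last inequality there
gives \(1/2\le3\varepsilon^k\|T\|\), and
\(\varepsilon^{-k}=m^{1/2-o(1)}\).
\end{proof}

\subsection{Von Neumann algebras and their \(L^p\)-spaces}

For \(1\le p<\infty\), \(p\ne2\), Huang and Xu showed that the Haagerup
space \(L^p(\mathcal M)\) has the UAP exactly when \(\mathcal M\) is
subhomogeneous \cite[Thm.~3]{hx}. In all other cases the failure is
polynomial.

\begin{corollary}\label{cor:algebras}
Let \(\mathcal M\) be a von Neumann algebra that is not subhomogeneous.
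The lower bounds of Theorem~\ref{thm:main} hold with \(L^p(\mathcal M)\) in
place of \(S_p\). In particular, \(\Lambda_X(m)=m^{1/2-o(1)}\) for
\(X=\mathcal M\) and for its predual, and hence for \(X=B(\ell_2)\).
\end{corollary}

\begin{proof}
The only property of \(S_p\) used in Section~\ref{sec:main-proof} is that
it contains isometric, \(1\)-complemented copies of all \(X_{p,D}\). For
\(p<\infty\), such copies in \(L^p(\mathcal M)\) are provided by the proof
of \cite[Thm.~3]{hx}. For \(p=\infty\), the algebra contains matrix units
of every order, and Arveson's extension theorem supplies the contractive
projections. The matching upper bound is \eqref{eq:projections}.
\end{proof}

\subsection{Operators of polynomial rank on \(\ell_p\)}

In 1992 Bourgain used multipliers on the Cantor group to show that, for
\(1<p<\infty\), \(p\ne2\), the rank in the UAP of \(L^p\) cannot be bounded
by a polynomial in the dimension \cite{bourgain}.
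Proposition~\ref{prop:quadratic} gives a form of this result in which the
norm may grow polynomially.

\begin{corollary}\label{cor:commutative}
Let \(2<p<\infty\), \(A\ge1\) and \(\eta>0\). For arbitrarily large \(m\)
there is an \(m\)-dimensional subspace \(E\subset\ell_p\) such that every
operator \(T\) on \(\ell_p\) with \(T|_E=I_E\) and \(\rank T\le m^A\) has
norm at least \(m^{\alpha_p/2-\eta}\).
\end{corollary}

\begin{proof}
Fix integers \(d>1/\eta\) and \(t\ge2Ad\). Let \(q=2^a\) with
\(d2^t\mid a\), and take \(|H|=q^{1/d}\), \(m=q^2\) and \(G=F^2\times H^t\).
Diagonalize the regular representation \(\pi\) of \(G\), and identify the
diagonal of \(X_{p,|G|}\) isometrically with \(\ell_p^{|G|}\subset\ell_p\).
Then \(\E_g[\pi(g)]=|G|^{-1}\mathcal E\), where \(\mathcal E\) is the
contractive projection onto the diagonal. Let \(E\) be spanned by the
matrices \(\pi(v,R(v))\). Compress \(T\) to \(\ell_p^{|G|}\) and apply
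\eqref{eq:trace} to \(T\mathcal E\). Proposition~\ref{prop:quadratic} and
\(m^A/|G|\le q^{-2}\) give
\(1\le\|T\|(C_tq^{1/(dp)-\alpha_p}+q^{-2})\). Now let \(q\) be large.
\end{proof}

\section{An independent upper bound at the endpoints}\label{sec:upper}

For an operator \(T\) on a finite-dimensional space and
\(s\in\{1,2,\infty\}\), let \(\gamma_s(T)\) be the infimum of
\(\|U_1\|\|U_2\|\) over all factorizations \(T=U_2U_1\) through spaces
\(\ell_s^N\). These are norms. Their duals are
\(\gamma_s^*(v)=\sup\{|\tr(Tv)|:\gamma_s(T)\le1\}\). We use Kwapie\'n's
description of \(\gamma_2^*\) \cite{kw}, \cite[Ch.~2]{pisier86}: the number
\(\gamma_2^*(v)\) is the infimum of
\[
 \|w\|_{\ell_2^N\to\ell_2^N}\Bigl(\sum_i\|f_i\|^2\Bigr)^{1/2}
 \Bigl(\sum_j\|b_j\|^2\Bigr)^{1/2}
\]
over all representations \(vz=\sum_{i,j\le N}w_{ji}f_i(z)b_j\), with
functionals \(f_i\) and vectors \(b_j\).

\begin{proposition}\label{prop:upper}
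There is an absolute constant \(C\) such that
\(\Lambda_p(m)\le C\sqrt m/\log m\) for \(p\in\{1,\infty\}\) and \(m\ge2\).
\end{proposition}

\begin{proof}
We first show that, for every \(k\ge1\) and every operator \(v\) of rank at
most \(m\) on \(X_{p,D}\),
\begin{equation}\label{eq:dual}
 |\tr v|\le9^k\gamma_p^*(v)+\frac{2\sqrt m}{k}\,\gamma_2^*(v).
\end{equation}
By taking adjoints, it suffices to treat \(p=\infty\). Assume \(v\ne0\), and
write \(v=BwA\), where \(Az=(\tau(a_i^*z))_{i\le N}\), \(Be_j=b_j\) and
\[
 \sum_i\|a_i\|_1^2\le1,\qquad \sum_j\|b_j\|_\infty^2\le1,\qquad
 \|w\|\le2\gamma_2^*(v).
\]
Composing \(w\) with the orthogonal projections onto the range of \(A\) and
onto \((\ker B)^\perp\), we may assume that \(\rank w\le m\). Put
\[
 h=1+\sum_i\|a_i\|_1|a_i|,\qquad h'=1+\sum_i\|a_i\|_1|a_i^*|,\qquad
 Sz=h'^{-1/2}\Bigl(\sum_i\tau(a_i^*z)\,a_i\Bigr)h^{-1/2}.
\]
Write \(a_i=|a_i^*|^{1/2}u_i|a_i|^{1/2}\) with \(u_i\) unitary. The map
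\((t_i)\mapsto h'^{-1/2}(\sum_it_i\|a_i\|_1a_i)h^{-1/2}\) is then a
contraction from \(\ell_\infty^N\) to \(M_D\), since its values are products
of a contractive row, a diagonal matrix and a contractive column.
Therefore \(\gamma_\infty(S)\le1\).

Let \(\mathcal H\) be \(M_D\) with the inner product
\(\tau(z^*h'^{1/2}z'h^{1/2})\). On \(\mathcal H\) we have \(S=A^*A\). Since
the spectral radius of \(S\) is at most one, \(0\le S\le I\). H\"older's
inequality gives \(\|z\|_{\mathcal H}^2\le2\|z\|_\infty^2\), so
\(B\colon\ell_2^N\to\mathcal H\) has Hilbert--Schmidt norm at most
\(\sqrt2\).

Let \(\mathsf T_j\) be the Chebyshev polynomials, and define a polynomial
\(f\) by
\[
 f(t^2)=\frac{(-1)^k\,\mathsf T_{2k+1}(t)}{(2k+1)t}.
\]
Then \(f(0)=1\), and \(\sqrt t\,|f(t)|\le1/(2k+1)\) on \([0,1]\). By the
three-term recurrence, the absolute values of the coefficients of
\(\mathsf T_j\) sum to at most \(3^j\). The corresponding sum for \(f\) is
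thus at most \(9^k\), and \(\gamma_\infty(I-f(S))\le9^k\). On the other hand,
\[
 |\tr(f(S)v)|
 \le\|Af(S)\|_{\mathcal H\to\ell_2^N}\|B\|_{\rm HS}\|w\|_{\rm HS}
 \le\frac{2\sqrt{2m}}{2k+1}\,\gamma_2^*(v).
\]
These two estimates prove \eqref{eq:dual}.

Let \(E\subset X_{p,D}\) have dimension at most \(m\). Consider the
restrictions to \(E\) of all sums \(T_1+T_2\) with
\[
 \gamma_p(T_1)\le9^k,\qquad \gamma_2(T_2)\le2\sqrt m/k .
\]
They form a compact, absolutely convex set. Every linear functional on
the operators from \(E\) to \(X_{p,D}\) has the form \(U\mapsto\tr(Uv)\) with
\(v\colon X_{p,D}\to E\). By \eqref{eq:dual} and the Hahn--Banach theorem,
the set contains the inclusion map of \(E\).

Choose such \(T_1,T_2\). By \cite{pr}, the spaces \(\ell_1^N\) and
\(\ell_\infty^N\) satisfy \eqref{eq:uap} with an absolute constant \(K_0\)
and a rank bound \(r_0(m)\) independent of \(N\). In a nearly optimal
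factorization of \(T_1\), insert an operator of this kind that fixes the
image of \(E\). In a nearly optimal factorization of \(T_2\), insert the
orthogonal projection onto the image of \(E\). The new sum \(T\) fixes \(E\),
and
\[
 \|T\|\le2K_09^k+4\sqrt m/k,\qquad \rank T\le r_0(m)+m .
\]
For large \(m\), the choice \(k=\lfloor\log m/(4\log9)\rfloor\) gives
\(\|T\|\le C\sqrt m/\log m\). Small \(m\) are covered by
\eqref{eq:projections}.

Finally, let \(E\subset S_p\) have dimension at most \(m\), and let \(\Pi\)
be a bounded projection onto \(E\). Choose \(D\) so that the compression
\(\mathcal C_D\) to the \(D\times D\) corner satisfies
\(\|(I-\mathcal C_D)\Pi\|\le1\). Construct \(T\) as above for
\(\mathcal C_DE\). Then \(T\mathcal C_D+(I-\mathcal C_D)\Pi\) fixes \(E\), has
norm at most \(\|T\|+1\), and has rank at most \(r_0(m)+2m\).
\end{proof}

This is the upper bound in Theorem~\ref{thm:main}(i).

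\end{document}
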